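\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{eucal}
\usepackage{tikz}
\usetikzlibrary{cd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SpT}{\mathrm{Sp}_{T(n)}}
\newcommand{\Sv}{\mathcal{S}_{v_n}}
\newcommand{\LW}{\mathcal{L}_W}
\newcommand{\LT}{L_{T(n)}}
\newcommand{\Sig}{\Sigma^\infty_{T(n)}}
\newcommand{\Om}{\Omega^\infty_{T(n)}}
\newcommand{\tSig}{\widetilde{\Sigma}}
\newcommand{\coAn}{\mathrm{coAn}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\nat}{\mathrm{nat}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alg}{\mathrm{Alg}}
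\newcommand{\Cobar}{\mathrm{Cobar}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\fib}{\operatorname{fib}}

\begin{document}

\title{A short proof of the Lie algebra model for $v_n$-periodic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heuts showed that inverting the $v_n$-periodic equivalences of pointed spaces produces the homotopy theory of Lie algebras in $T(n)$-local spectra. We give a short proof of this theorem. The main step identifies symmetric sequences of $T(n)$-local spectra with endofunctors preserving sifted colimits. We deduce it directly from the identities $\Phi\Omega^\infty \simeq \id$ and $\Sigma^\infty\Theta \simeq \id$ for the Bousfield--Kuhn functor and its left adjoint. The argument needs neither Tate vanishing, nor dual calculus, nor Kuhn's splitting of $\Sigma^\infty\Omega^\infty$.
\end{abstract}

\maketitle
\tableofcontents

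\section{Introduction}

By a theorem of Quillen \cite{quillen}, a simply-connected space is determined up to rational equivalence by a differential graded Lie algebra, and the two homotopy theories are equivalent. The periodicity theorem of Hopkins and Smith \cite{hs} provides an analogue of the rational homotopy groups for each prime $p$ and height $n \geq 1$, the $v_n$-periodic homotopy groups. Bousfield \cite{bou94,bou01} studied the homotopy theory $\Sv$ of pointed spaces as seen by these groups. Heuts \cite{heuts} then proved that Quillen's description persists at every height:

\emph{The Bousfield--Kuhn functor $\Phi$ identifies $\Sv$ with the $\infty$-category of Lie algebras in $T(n)$-local spectra.}

Our purpose is to give a short proof of this statement (Theorem \ref{thm:main}). We keep the three stages of the original: $\Phi$ is monadic, its monad $\Phi\Theta$ is an operad, and this operad is the cobar construction of the commutative cooperad. Most of the work in \cite{heuts} lies in the second stage, which is to show that a functor of $T(n)$-local spectra preserving sifted colimits comes from a unique symmetric sequence. The argument there combines McCarthy's dual calculus \cite{mccarthy}, Kuhn's theorems on Tate spectra \cite{kuhntate} and on $\LT\Sigma^\infty\Omega^\infty$ \cite{kuhnaq}, and a uniform nilpotence lemma of Mathew \cite[Appendix B]{heuts}.

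We replace these ingredients by two observations.
\begin{itemize}
\item[(1)] Since $\Phi\Omega^\infty \simeq \id$, the functor $X \mapsto X^{\otimes k}$ is a retract of the suspension spectrum of a corepresentable functor. By the Yoneda lemma, mapping out of it commutes with all colimits. This makes the passage from symmetric sequences to functors fully faithful.
\item[(2)] Since $\LT\Sigma^\infty\Theta \simeq \id$, every functor of $T(n)$-local spectra is obtained from a functor of spaces by precomposing with $\Theta$. Functors of spaces that preserve sifted colimits are built from Cartesian powers, and $\Theta$ turns those into tensor powers. This gives essential surjectivity.
\end{itemize}
The other two stages become shorter too. In the first, we obtain $\Sv$ and its monadicity together, without constructing monochromatic spaces. In the third, an induction on arity replaces the convergence theorem of Arone and Ching \cite{ac}, and the comparison map comes from a universal property.

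\subsection*{Acknowledgments}
The theorem and the three-stage plan are due to Heuts \cite{heuts}; see also the seminar notes \cite{thursday}. Section \ref{sec:spaces} rearranges arguments of Bousfield \cite{bou01} and of Eldred, Heuts, Mathew, and Meier \cite{ehmm}. The retraction behind (1) is Kuhn's \cite{kuhn89,kuhnguide}, and it also drives the proofs of Tate vanishing in \cite{kuhntate,cm}. Studying derivatives through natural transformations and corepresentable functors is familiar from Arone--Ching \cite{ac} and Malin \cite{malin}. The identity behind (2) is Bousfield's \cite{bou01}. The resolution by finite pointed sets in (2) comes from an argument of Lurie recorded in \cite[Section 4.2]{heuts}, where it is combined with $\Omega^\infty$ and Kuhn's splitting rather than with $\Theta$. Our induction on arity is a variant of Ching's proof of bar-cobar duality \cite{chingbar}, as presented in \cite[Section 3]{heutskoszul}. As far as we know, the arguments (1) and (2) have not appeared before.

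\section{Main results}
\label{sec:results}

We use the language of $\infty$-categories \cite{htt,ha} and fix a prime $p$ and an integer $n \geq 1$. We write $\mathcal{S}_*$ for pointed spaces and $Y\langle c\rangle$ for the $c$-connected cover of $Y$. Finite complexes of positive type are taken to be simply-connected, with $p$-power torsion reduced homology. When we work in $\SpT$, the smash product $\otimes$, its unit $\mathbb{S}$, sums, and homotopy orbits are all understood $T(n)$-locally. A functor is \emph{reduced} if it preserves the zero object.

Let $V$ be a finite pointed complex of type $n$ with a $v_n$ self-map $v\colon \Sigma^d V \to V$. For $Y \in \mathcal{S}_*$, consider the prespectrum with $\Map_*(V,Y)$ in each degree $kd$ and with structure maps $v^*$. Its associated spectrum is
\begin{equation}
\label{eq:phiv}
\Phi_v Y \simeq \varinjlim_k \Sigma^{-kd}\Sigma^\infty \Map_*(V,Y),
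\end{equation}
whose homotopy groups are the $v_n$-periodic homotopy groups $v^{-1}\pi_*(Y;V)$.

\begin{theorem}[Bousfield, Kuhn; {\cite[Theorem 1.1]{kuhnguide}}]
\label{thm:bk}
There is a functor $\Phi\colon \mathcal{S}_* \to \SpT$ with natural equivalences
\[
\Phi(Y)^V \simeq \Phi_v Y \qquad \text{and} \qquad \Phi\Omega^\infty E \simeq \LT E,
\]
the first for every pair $(V,v)$ as above.
\end{theorem}

The functor $(-)^V$ on $\SpT$ is conservative and preserves limits and colimits. Hence we may test whether $\Phi$ inverts a map, or preserves a limit or colimit, on any single $\Phi_v$. In particular, $\Phi$ preserves finite limits and filtered colimits, and it inverts connected covers and $p$-localizations of simply-connected spaces. The maps inverted by $\Phi$ are the \emph{$v_n$-periodic equivalences}. We prove the following result of \cite{bou01,ehmm,heuts} in Section \ref{sec:spaces}.

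\begin{theorem}
\label{thm:monadic}
Let $M\colon \mathcal{S}_* \to \Sv$ be the localization at the $v_n$-periodic equivalences.
\begin{itemize}
\item[(i)] The induced functor $\Phi\colon \Sv \to \SpT$ has a left adjoint $\Theta$, is monadic, and preserves sifted colimits.
\item[(ii)] The functor $\Om := M\Omega^\infty\colon \SpT \to \Sv$ has a left adjoint $\Sig$, and $\Phi\Om \simeq \id$ and $\Sig\Theta \simeq \id$.
\end{itemize}
Localizing the $\infty$-category of $p$-local pointed spaces gives the same $\Sv$.
\end{theorem}

A symmetric sequence $\mathcal{O} = \{\mathcal{O}(k)\}_{k \geq 0}$ in $\SpT$ determines the endofunctor
\[
\Sym_{\mathcal{O}}(X) = \bigoplus_{k \geq 0} (\mathcal{O}(k) \otimes X^{\otimes k})_{h\Sigma_k}.
\]
The next theorem, also from \cite{heuts}, is the one to which our two observations apply. Its proof is in Section \ref{subsec:symseq}.

\begin{theorem}
\label{thm:symseq}
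The functor $\mathcal{O} \mapsto \Sym_{\mathcal{O}}$ is an equivalence from symmetric sequences in $\SpT$ to the full subcategory of $\Fun(\SpT,\SpT)$ on the functors that preserve sifted colimits.
\end{theorem}

Following \cite{heuts}, we call the functors $\Sym_{\mathcal{O}}$ with $\mathcal{O}(0) = 0$ \emph{coanalytic}. By the theorem, these are the reduced functors preserving sifted colimits. They form an $\infty$-category $\coAn$, which is monoidal under composition. Its algebras and coalgebras are the \emph{operads} and \emph{cooperads} in $T(n)$-local spectra.

Theorems \ref{thm:monadic} and \ref{thm:symseq} show that $\Phi\Theta$ is an operad. The functor $\Om$ also preserves sifted colimits, because $\Phi\Om \simeq \id$ and $\Phi$ is conservative and preserves them. Thus the comonad
\[
C := \Sig\Om
\]
is a cooperad. It has an essentially unique coaugmentation (Lemma \ref{lem:coaug}). The following definition is that of \cite[Section 4.1]{heuts}, modelled on Ching's construction of the spectral Lie operad \cite{ching}.

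\begin{definition}
The cooperad $C$ is the \emph{commutative cooperad} in $T(n)$-local spectra. The \emph{Lie operad} is its cobar construction $\Cobar(C)$, formed in $\coAn$. We write $\mathrm{Lie}(\SpT)$ for the $\infty$-category of algebras over the monad $\Cobar(C)$.
\end{definition}

\begin{theorem}[Heuts]
\label{thm:main}
For every $n \geq 1$ there is an equivalence of $\infty$-categories $\Sv \simeq \mathrm{Lie}(\SpT)$ under which $\Phi$ corresponds to the forgetful functor.
\end{theorem}

The proof does not require knowing the terms of either symmetric sequence beyond arity one. We compute them afterwards, in Section \ref{subsec:terms}, recovering the formulas of Kuhn \cite{kuhnaq} and Heuts \cite{heuts} that explain the terminology.

\begin{corollary}
\label{cor:terms}
Let $\partial_k\id$ be the $k$th Goodwillie derivative of the identity of $\mathcal{S}_*$. There are natural equivalences in $\SpT$
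\[
C(X) \simeq \bigoplus_{k \geq 1} X^{\otimes k}_{h\Sigma_k} \qquad \text{and} \qquad \Phi\Theta(X) \simeq \bigoplus_{k \geq 1} (\partial_k\id \otimes X^{\otimes k})_{h\Sigma_k}.
\]
\end{corollary}

\begin{remark}
Besides Theorem \ref{thm:bk} and standard category theory, the proof of Theorem \ref{thm:main} quotes three facts. These are Bousfield's theorem on nullification (Theorem \ref{thm:null}), an elementary lemma on geometric realizations (Lemma \ref{lem:real}), and the universal property of the cobar construction in a monoidal $\infty$-category (Proposition \ref{prop:cobar}). The first two also enter the original proof, and the third is formal.
\end{remark}

\section{The $v_n$-periodic localization of spaces}
\label{sec:spaces}

In this section we prove Theorem \ref{thm:monadic}. We first construct the two adjunctions on an auxiliary $\infty$-category $\LW$ of spaces, and then find $\Sv$ inside it.

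\subsection{The $\infty$-category $\LW$}

A pointed space $Y$ is \emph{$W$-null} if $\Map_*(W,Y)$ is contractible. The nullification $Y \to P_W Y$ is obtained by repeatedly attaching cones along maps from suspensions $\Sigma^i W$, $i \geq 0$. We use the following theorem of Bousfield \cite{bou94}, \cite[4.6]{bou01}; this formulation appears in \cite[Section 2]{ehmm}.

\begin{theorem}[Bousfield]
\label{thm:null}
If $W$ is the suspension of a finite complex of type $n+1$ and $Y$ is simply-connected, then $Y \to P_W Y$ is a $v_n$-periodic equivalence.
\end{theorem}

We also use the following lemma, which is proved by induction over the cells of $V$ \cite[Proposition 4.2]{ehmm}.

\begin{lemma}
\label{lem:real}
If $V$ is a finite pointed complex of dimension $c$, then $\Map_*(V,-)$ preserves geometric realizations of $c$-connected pointed spaces.
\end{lemma}

Fix a pair $(V,v)$ as in Section \ref{sec:results}. Put $c = \dim V$ and $W = \Sigma^{c+1}\mathrm{cofib}(v)$, so that $W$ is a $c$-connected suspension of type $n+1$. Let $\mathcal{S}_*\langle c\rangle$ be the $\infty$-category of $c$-connected pointed spaces, and let $\LW$ be the full subcategory of those that are $p$-local and $W$-null. It is an accessible localization of $\mathcal{S}_*\langle c\rangle$, hence presentable, with localization functor $L_W Y = P_W(Y_{(p)})$. By Theorem \ref{thm:null}, the unit $Y \to L_W Y$ is a $v_n$-periodic equivalence.

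\begin{proposition}
\label{prop:theta}
The functor $\Phi\colon \LW \to \SpT$ preserves sifted colimits and has a left adjoint $\Theta$.
\end{proposition}
\begin{proof}
By (\ref{eq:phiv}) and Lemma \ref{lem:real}, the functor $\Phi_v$ preserves geometric realizations and filtered colimits of $c$-connected spaces, and hence sifted colimits of such spaces. So does $\Phi$. A colimit in $\LW$ is computed by applying $L_W$ to the colimit of spaces, and $\Phi L_W \simeq \Phi$. This proves the first claim.

By the adjoint functor theorem, it remains to show that $\Phi$ preserves limits. We test this on $\Phi_{v'}$, where $v' = \Sigma^{c+2}v$ is the self-map of $V' = \Sigma^{c+2}V$. For $Y \in \LW$, the fiber of $(\Sigma^{c+1}v)^*$ on mapping spaces into $Y$ is $\Map_*(W,Y) \simeq *$. Looping once, we see that $(v')^*$ is an equivalence. The prespectrum defining $\Phi_{v'}Y$ is therefore an $\Omega$-spectrum, and for every $k \geq 0$ we have naturally
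\[
\Omega^\infty\Sigma^{kd}\Phi_{v'}Y \simeq \Map_*(V',Y) \simeq \Map_{\LW}(L_W V',Y).
\]
The right-hand side preserves limits in $Y$, and the functors $\Omega^\infty\Sigma^{kd}$ jointly detect limits of spectra.
\end{proof}

\begin{lemma}
\label{lem:section}
The functor $\LT\Sigma^\infty\colon \LW \to \SpT$ has right adjoint $E \mapsto (\Omega^\infty E)\langle c\rangle$, and $\LT\Sigma^\infty\Theta \simeq \id$.
\end{lemma}
\begin{proof}
The space $(\Omega^\infty E)\langle c\rangle$ is $p$-local. It is $W$-null because $W$ is $c$-connected and $T(n)$-acyclic. It therefore lies in $\LW$, which gives the adjunction. The right adjoint of $\LT\Sigma^\infty\Theta$ is $E \mapsto \Phi((\Omega^\infty E)\langle c\rangle)$, and this is the identity by Theorem \ref{thm:bk}.
\end{proof}

\subsection{The $\infty$-category $\Sv$}
\label{subsec:Sv}

Let $\Alg_{\Phi\Theta}$ be the $\infty$-category of algebras over the monad $\Phi\Theta$, and let $\phi\colon \LW \to \Alg_{\Phi\Theta}$ be the canonical lift of $\Phi$. The following is the first half of the proof of the Barr--Beck theorem \cite[Section 4.7.3]{ha}.

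\begin{lemma}
\label{lem:iota}
The functor $\phi$ has a fully faithful left adjoint $\iota$, which takes the free algebra on $X$ to $\Theta X$.
\end{lemma}
\begin{proof}
The monad preserves sifted colimits, so the forgetful functor from algebras creates them. Hence $\phi$ preserves them. For $A$ the free algebra on $X$, the functor $\Map(A,\phi(-))$ is corepresented by $\Theta X$. Every algebra is a geometric realization of free ones and $\LW$ is cocomplete, so $\iota$ exists. The unit $A \to \phi\iota A$ is an equivalence on free algebras. Both sides preserve geometric realizations, so it is an equivalence on all algebras.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monadic}]
Define $M\colon \mathcal{S}_* \to \Alg_{\Phi\Theta}$ by $MY = \phi L_W(Y\langle c\rangle)$. The underlying spectrum of $MY$ is $\Phi Y$, so $M$ inverts the $v_n$-periodic equivalences. Regard $\iota$ as a functor to $\mathcal{S}_*$. Then $M\iota \simeq \id$, and there is a natural zigzag
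\[
\iota MY \longrightarrow L_W(Y\langle c\rangle) \longleftarrow Y\langle c\rangle \longrightarrow Y.
\]
The first map is the counit of $(\iota,\phi)$, which $\phi$ inverts by Lemma \ref{lem:iota}. So all three maps are $v_n$-periodic equivalences. It follows that for any $\infty$-category $\mathcal{D}$, precomposition with $M$ and with $\iota$ gives inverse equivalences between $\Fun(\Alg_{\Phi\Theta},\mathcal{D})$ and the $\infty$-category of functors $\mathcal{S}_* \to \mathcal{D}$ inverting the $v_n$-periodic equivalences. If $Y$ is $p$-local then so is the whole zigzag, so the same holds for $p$-local spaces.

Thus $\Sv \simeq \Alg_{\Phi\Theta}$, with $\Phi$ the forgetful functor, and (i) follows. For (ii), we have $M\Omega^\infty E \simeq \phi((\Omega^\infty E)\langle c\rangle)$. By Lemmas \ref{lem:section} and \ref{lem:iota}, this functor has left adjoint $\Sig = \LT\Sigma^\infty\iota$, and the two identities hold.
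\end{proof}

From now on we identify $\Sv$ with a full subcategory of $\LW$ by means of $\iota$. This is compatible with the two uses of the symbol $\Theta$.

\section{The Lie operad in $T(n)$-local spectra}
\label{sec:lie}

It remains to identify the monad $\Phi\Theta$. Section \ref{subsec:symseq} proves Theorem \ref{thm:symseq}, Section \ref{subsec:linear} computes the arity one term of $\Phi\Theta$, and Section \ref{subsec:monad} completes the proof of Theorem \ref{thm:main}.

\subsection{Symmetric sequences and functors}
\label{subsec:symseq}

For functors $F$ and $G$ with values in $\SpT$, we write $\Nat(F,G)$ for the space and $\nat(F,G)$ for the $T(n)$-local spectrum of natural transformations. For an endofunctor $G$ of $\SpT$ and $k \geq 0$, define
\[
\partial^k G := \nat\bigl((-)^{\otimes k}, G\bigr).
\]
Permuting the factors makes $\partial^* G$ a symmetric sequence, and
\[
\Nat(\Sym_{\mathcal{O}},G) \simeq \prod_{k \geq 0} \Map(\mathcal{O}(k),\partial^k G)^{h\Sigma_k}.
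\]
So $\partial^*$ is right adjoint to $\Sym$. Theorem \ref{thm:symseq} will follow from three lemmas.

\begin{lemma}
\label{lem:retract}
The spectrum $\partial^k G$ is a retract of $G(\mathbb{S}^{\oplus k})$, naturally in $G$. In particular, $\partial^*$ preserves all colimits.
\end{lemma}
\begin{proof}
For $B \in \SpT$, let $R_B(X) = \LT\Sigma^\infty_+\Map(B,X)$. Then $R_B \otimes R_{B'} \simeq R_{B \oplus B'}$, and the Yoneda lemma gives $\nat(R_B,G) \simeq G(B)$. For $X \in \SpT$, the triangle identity says that the composite
\[
\Omega^\infty X \to \Omega^\infty\LT\Sigma^\infty\Omega^\infty X \to \Omega^\infty X
\]
is the identity. Applying $\Phi$ exhibits $X$ as a natural retract of $\LT\Sigma^\infty\Omega^\infty X$, which is a summand of $R_{\mathbb{S}}(X)$. Taking $k$th tensor powers, we find that $(-)^{\otimes k}$ is a retract of $R_{\mathbb{S}^{\oplus k}}$. This proves the first claim. The second follows because evaluation preserves colimits, and so does any retract of it.
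\end{proof}

The next lemma is a standard computation with multilinear functors.

\begin{lemma}
\label{lem:free}
The unit $\mathcal{O} \to \partial^*\Sym_{\mathcal{O}}$ is an equivalence when $\mathcal{O}$ is the free object $(\Sigma_j)_+ \otimes A$ concentrated in arity $j$, so that $\Sym_{\mathcal{O}}(X) = A \otimes X^{\otimes j}$.
\end{lemma}
\begin{proof}
We use two facts about functors of several variables in $\SpT$.
\begin{itemize}
\item[(a)] The diagonal is adjoint to the direct sum on both sides. Hence so are the operations of precomposing with them.
\item[(b)] If $F$ is independent of some variable and $G$ vanishes when that variable is zero, then $\nat(F,G) \simeq 0 \simeq \nat(G,F)$. Indeed, forgetting the variable is adjoint on both sides to setting it to zero.
\end{itemize}
By (a), and expanding $(X_1 \oplus \cdots \oplus X_k)^{\otimes j}$, we have
\[
\partial^k\bigl(A \otimes (-)^{\otimes j}\bigr) \simeq \bigoplus_{f} \nat\bigl(X_1 \otimes \cdots \otimes X_k,\; A \otimes X_{f(1)} \otimes \cdots \otimes X_{f(j)}\bigr),
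\]
where $f$ ranges over the maps $\{1,\ldots,j\} \to \{1,\ldots,k\}$.

If $f$ is not surjective, its summand vanishes by (b). Suppose instead that $f$ takes a value $i$ more than once. Then the target is obtained by setting $X_i' = X_i'' = X_i$ in a functor that vanishes when either $X_i'$ or $X_i''$ is zero. By (a), we may use that functor as the target if we replace $X_i$ by $X_i' \oplus X_i''$ in the source. The new source is a sum of two functors, one independent of $X_i''$ and one independent of $X_i'$. So this summand also vanishes by (b).

Only the bijections remain. A functor that preserves colimits in each variable is determined by its value at $(\mathbb{S},\ldots,\mathbb{S})$, as are transformations between such functors. So each bijection contributes one copy of $A$. The unit sends the summand of $(\Sigma_j)_+ \otimes A$ indexed by a permutation to the transformation permuting the factors accordingly. It therefore matches the summands of $\mathcal{O}(j)$ with these copies of $A$.
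\end{proof}

\begin{lemma}
\label{lem:generate}
Every endofunctor $F$ of $\SpT$ that preserves sifted colimits lies in the closure under colimits of the functors $A \otimes (-)^{\otimes k}$, for $A \in \SpT$ and $k \geq 0$.
\end{lemma}
\begin{proof}
The functor $H = F \circ \LT\Sigma^\infty\colon \mathcal{S}_* \to \SpT$ preserves sifted colimits. The $\infty$-category $\mathcal{S}_*$ is freely generated under sifted colimits by the category $\mathrm{Fin}_*$ of finite pointed sets. So restriction identifies the functors $\mathcal{S}_* \to \SpT$ preserving sifted colimits with $\Fun(\mathrm{Fin}_*,\SpT)$ \cite[Section 5.5.8]{htt}. The latter is generated under colimits by the functors $A \otimes \Sigma^\infty_+\Map_*(I,-)$ with $I \in \mathrm{Fin}_*$. Hence $H$ lies in the closure under colimits of the functors
\[
Y \mapsto A \otimes \Sigma^\infty_+(Y^{\times k}) \simeq A \otimes (\mathbb{S} \oplus \LT\Sigma^\infty Y)^{\otimes k}.
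\]
Now precompose with $\Theta\colon \SpT \to \mathcal{S}_*$. This operation preserves colimits of functors. By Lemma \ref{lem:section} it takes $H$ to $F$, and it takes the displayed functor to $X \mapsto A \otimes (\mathbb{S} \oplus X)^{\otimes k}$. The last is a finite sum of functors $A \otimes X^{\otimes i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symseq}]
Both $\Sym$ and $\partial^*$ preserve colimits, the second by Lemma \ref{lem:retract}. The free objects of Lemma \ref{lem:free} generate all symmetric sequences under colimits, so the unit is always an equivalence. Thus $\Sym$ is fully faithful and its essential image is closed under colimits. By Lemma \ref{lem:generate}, this image contains every functor preserving sifted colimits. Conversely, each $\Sym_{\mathcal{O}}$ preserves sifted colimits because tensor powers do.
\end{proof}

In particular, $\coAn$ has all limits and colimits, and the functors $\partial^k$ preserve both. Its colimits and finite limits are computed pointwise.

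\subsection{The linear term of $\Phi\Theta$}
\label{subsec:linear}

Write $Q = \Om\Sig$ for the monad on $\Sv$, and $\eta\colon \id \to Q$ for its unit. By Theorem \ref{thm:monadic}(ii), we obtain a map
\[
\varepsilon := \Phi\eta\Theta\colon \Phi\Theta \longrightarrow \Phi Q\Theta \simeq \id.
\]

\begin{lemma}
\label{lem:linear}
The map $\partial^1\varepsilon$ is an equivalence.
\end{lemma}
\begin{proof}
For a reduced functor $F$ with values in $\SpT$, let $P_1F = \varinjlim_j \Omega^j F\Sigma^j$ be its linearization. This construction commutes with colimits in $F$, and with precomposition by functors that preserve finite colimits. It fixes $A \otimes (-)$. It kills $A \otimes (-)^{\otimes k}$ for $k \geq 2$, since the transition maps are induced by the nullhomotopic diagonal $S^1 \to S^k$. Hence $P_1F \simeq \partial^1F \otimes (-)$ for coanalytic $F$.

On pointed spaces, $\Phi$ commutes with loops and filtered colimits, so
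\[
P_1\Phi(Y) \simeq \Phi\bigl(\varinjlim_j \Omega^j\Sigma^j Y\bigr) \simeq \Phi\Omega^\infty\Sigma^\infty Y \simeq \LT\Sigma^\infty Y.
\]
The same formula holds for the linearization of $\Phi$ as a functor on $\LW$, because $L_W$ preserves colimits and $\Phi L_W \simeq \Phi$. Since $\Theta\colon \SpT \to \LW$ preserves colimits, we get $P_1(\Phi\Theta) \simeq \LT\Sigma^\infty\Theta \simeq \id$. Thus $\partial^1(\Phi\Theta) \simeq \mathbb{S}$.

The composite of $\varepsilon$ with the unit of $\Phi\Theta$ is the unit of the adjoint equivalence $(\Sig\Theta,\Phi\Om)$. So $\partial^1\varepsilon$ is an endomorphism of $\mathbb{S}$ with a right inverse. It is invertible because $\pi_0\mathbb{S}$ is commutative.
\end{proof}

\subsection{The monad $\Phi\Theta$ as a cobar construction}
\label{subsec:monad}

The goal of this section is the following result.

\begin{theorem}
\label{thm:operads}
There is an equivalence of operads $\Phi\Theta \simeq \Cobar(C)$.
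\end{theorem}

We first show that $\Phi\Theta$ is recovered from its resolution by $Q$. Say that a coanalytic functor $F$ has \emph{order $\geq m$} if $\partial^kF \simeq 0$ for $k < m$. This condition is preserved by limits and colimits in $\coAn$, and orders add under tensor products. Every coanalytic functor has order $\geq 1$. It follows from the formula for $\Sym_{\mathcal{O}}$ that precomposing with a coanalytic functor does not lower the order.

Let $\mathcal{G}$ be the stable $\infty$-category of reduced functors $\Sv \to \SpT$ that preserve sifted colimits. It contains $\Phi$ and $\Sig$, and it is closed under precomposition with $Q$. For $G \in \mathcal{G}$, the functor $G\Theta$ is coanalytic. Put
\[
G' := \fib(G\eta\colon G \to GQ) \in \mathcal{G}.
\]

\begin{lemma}
\label{lem:order}
If $G\Theta$ has order $\geq m$, then $G'\Theta$ has order $\geq m+1$. Consequently, $GQ\Theta$ has order $\geq m$.
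\end{lemma}
\begin{proof}
By monadicity, the identity of $\Sv$ is the geometric realization of the bar resolution $(\Theta\Phi)^{\bullet+1}$. Since $G$ preserves realizations, the map $G\eta\Theta$ is the realization of a simplicial map given in degree $q$ by
\[
G(\Theta\Phi)^{q+1}\eta\Theta = H_q\varepsilon, \qquad \text{where } H_q = G\Theta(\Phi\Theta)^q.
\]
Each $H_q$ has order $\geq m$, so
\[
\fib(H_q\varepsilon) \simeq \bigoplus_{k \geq m} \bigl(\partial^kH_q \otimes \fib(\varepsilon^{\otimes k})\bigr)_{h\Sigma_k}.
\]
By Lemma \ref{lem:linear}, the split epimorphism $\varepsilon$ is a projection $\id \oplus R \to \id$ with $R$ of order $\geq 2$. So $\fib(\varepsilon^{\otimes k})$ is a sum of tensor products of $k$ copies of $\id$ and $R$, each containing at least one $R$. It therefore has order $\geq k+1$. Hence each $\fib(H_q\varepsilon)$ has order $\geq m+1$, and so does their realization $G'\Theta$. The last claim follows from the cofiber sequence $G'\Theta \to G\Theta \to GQ\Theta$.
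\end{proof}

\begin{proposition}
\label{prop:resolution}
For $G \in \mathcal{G}$, the map $G\Theta \to \Tot(GQ^{\bullet+1}\Theta)$ is an equivalence, the totalization being formed in $\coAn$.
\end{proposition}
\begin{proof}
Let $D(G)$ be the fiber of this map. The functor $D\colon \mathcal{G} \to \coAn$ is exact. It vanishes on $GQ$, because the coaugmented cosimplicial object $Q \to QQ^{\bullet+1}$ is split by the multiplication of $Q$. Therefore
\[
D(G) \simeq D(G') \simeq D(G'') \simeq \cdots.
\]
If $G\Theta$ has order $\geq m$, then by Lemma \ref{lem:order} so does every $GQ^j\Theta$, and hence so does $D(G)$. By the same lemma, the functors $G\Theta$, $G'\Theta$, $G''\Theta, \ldots$ have orders at least $1,2,3,\ldots$. So $D(G)$ has order $\geq m$ for every $m$, and it vanishes.
\end{proof}

We now turn to the multiplicative structure. Let $\tSig\colon \Sv \to \mathrm{coAlg}_C$ be the canonical lift of $\Sig$ to coalgebras over the comonad $C$. A left $C$-comodule in $\coAn$ is the same as a functor $\SpT \to \mathrm{coAlg}_C$ whose underlying endofunctor is coanalytic. Thus $\tSig\Theta$ is a left $C$-comodule structure on the monoidal unit $\id \simeq \Sig\Theta$. Such a structure is the same as a coaugmentation $\id \to C$.

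\begin{lemma}
\label{lem:coaug}
This is the only coaugmentation of $C$, up to a contractible space of choices.
\end{lemma}
\begin{proof}
Its underlying map is $\Sig\eta\Theta$, which is an equivalence on $\partial^1$ by Lemma \ref{lem:order} with $G = \Sig$ and $m = 1$. The functors concentrated in arity one form a monoidal subcategory of $\coAn$, with monoidal coreflection $F \mapsto \partial^1F \otimes (-)$. So coalgebra maps $\id \to C$ are the same as coalgebra maps $\id \to \partial^1C \otimes (-)$. The target is the trivial coalgebra $\id$, which is final.
\end{proof}

Let an $\infty$-category be right-tensored over a monoidal $\infty$-category $\mathcal{E}$, and let $N$ be one of its objects. An \emph{endomorphism object} of $N$ is an object of $\mathcal{E}$ representing $F \mapsto \Map(N \otimes F,N)$. It is canonically an algebra, and algebra maps into it classify right module structures on $N$ \cite[Section 4.7.1]{ha}. We use the following description of the cobar construction. It is developed in \cite[Section 3.4]{bcn} and \cite[Section 4.1]{bb}; the latter also checks that it agrees with the construction of \cite[Section 5.2.2]{ha} used in \cite{heuts}.

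\begin{proposition}
\label{prop:cobar}
Let $K$ be a coaugmented coalgebra in a monoidal $\infty$-category $\mathcal{E}$ with geometric realizations and totalizations. Regard the unit $\mathbf{1}$ as a left $K$-comodule through the coaugmentation. Then the algebra $\Cobar(K)$ is the endomorphism object of $\mathbf{1}$ for the right action of $\mathcal{E}$ on left $K$-comodules.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:operads}]
The free algebra functor $\Theta$ is a right module over the monad $\Phi\Theta$, where endofunctors act by precomposition. This action exhibits $\Phi\Theta$ as the endomorphism object of $\Theta$, since $\Nat(F,\Phi\Theta) \simeq \Nat(\Theta F,\Theta)$ by adjunction. Postcomposing with $\tSig$ makes the comodule $\tSig\Theta$ a right $\Phi\Theta$-module. By Proposition \ref{prop:cobar}, this structure is classified by a map of operads
\[
\gamma\colon \Phi\Theta \to \Cobar(C).
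\]
For $F \in \coAn$, the map $\Nat(F,\gamma)$ is the left vertical arrow in the commutative square
\[
\begin{tikzcd}
\Nat(\Theta F,\Theta) \ar{r}\ar{d}[swap]{\tSig} & \Tot \Nat(\Theta F,Q^{\bullet+1}\Theta) \ar{d}{\tSig} \\
\Nat(\tSig\Theta F,\tSig\Theta) \ar{r} & \Tot \Nat(\tSig\Theta F,\tSig Q^{\bullet+1}\Theta).
\end{tikzcd}
\]
We check that the other three arrows are equivalences.

By adjunction, the top arrow is $\Nat(F,\Phi\Theta) \to \Tot\Nat(F,\Phi Q^{\bullet+1}\Theta)$. This is an equivalence by Proposition \ref{prop:resolution} with $G = \Phi$.

The right arrow is an equivalence in each degree $q$. Indeed, $\tSig\Om$ is the cofree coalgebra functor, so adjunction identifies both source and target with $\Nat(\Sig\Theta F,\Sig Q^q\Theta)$.

Finally, $\tSig \to \tSig Q^{\bullet+1}$ becomes split after forgetting the coalgebra structure, so it is a pointwise limit diagram of coalgebras \cite[Section 4.7.3]{ha}. Hence the bottom arrow is an equivalence.

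The Yoneda lemma in $\coAn$ now shows that $\gamma$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:monadic} identifies $\Sv$ with $\Alg_{\Phi\Theta}$, and $\Phi$ with the forgetful functor. Restriction along the equivalence of monads $\gamma$ identifies $\mathrm{Lie}(\SpT)$ with $\Alg_{\Phi\Theta}$, compatibly with the forgetful functors.
\end{proof}

\subsection{The underlying symmetric sequences}
\label{subsec:terms}

Nothing in this section is needed for Theorem \ref{thm:main}. Goodwillie's approximations $P_k$ \cite{goodwillie} commute with sums of functors to $\SpT$. So the $k$th derivative of a coanalytic functor $F$ is $\partial^kF$, and it suffices to compute derivatives.

\begin{proof}[Proof of Corollary \ref{cor:terms}]
For $\Phi\Theta$ we follow \cite{heuts}. The argument of Lemma \ref{lem:linear} applies to every $P_k$ and gives $P_k(\Phi\Theta) \simeq \Phi \circ P_k\id_{\mathcal{S}_*} \circ \Theta$. The $k$th layer is therefore
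\[
X \mapsto \Phi\Omega^\infty\bigl((\partial_k\id \wedge \Sigma^\infty(\Theta X)^{\wedge k})_{h\Sigma_k}\bigr) \simeq (\partial_k\id \otimes X^{\otimes k})_{h\Sigma_k}.
\]

For $C$, we first check that $\Sv$ is closed under finite products of spaces. It is closed under colimits in $\LW$, each of its objects is a realization of objects $\Theta X$, and $L_W$ preserves finite products \cite[Section 1.A]{farjoun}. Since $\Theta X \simeq L_W\Sigma\Theta(\Sigma^{-1}X)$, it suffices to show that $L_W(\Sigma Y \times \Sigma Z) \in \Sv$ for $Y,Z \in \Sv$. This holds because $\Sigma Y \times \Sigma Z$ is the cofiber of the Whitehead product $\Sigma Y \wedge Z \to \Sigma Y \vee \Sigma Z$, and $Y \wedge Z$ is built from $Y$ by pointed colimits.

It follows that the functor $X \mapsto \mathbb{S} \oplus C(X) \simeq \LT\Sigma^\infty_+\Om X$ is symmetric monoidal from direct sums to tensor products. The $k$th cross effect of $C$ is thus $C(X_1) \otimes \cdots \otimes C(X_k)$, compatibly with permutations. We saw in Lemma \ref{lem:coaug} that $\partial^1C \simeq \mathbb{S}$, so linearizing in each variable gives $X_1 \otimes \cdots \otimes X_k$. Hence the $k$th derivative of $C$ is $\mathbb{S}$ with the trivial action.
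\end{proof}

\begin{thebibliography}{99}

\bibitem{ac}
G.~Arone and M.~Ching.
\newblock Operads and chain rules for the calculus of functors.
\newblock {\em Ast\'erisque}, 338, 2011.

\bibitem{bb}
M.~Blans and T.~Blom.
\newblock On the chain rule in {G}oodwillie calculus.
\newblock arXiv:2410.20504.

\bibitem{bou94}
A.~K. Bousfield.
\newblock Localization and periodicity in unstable homotopy theory.
\newblock {\em J. Amer. Math. Soc.}, 7(4):831--873, 1994.

\bibitem{bou01}
A.~K. Bousfield.
\newblock On the telescopic homotopy theory of spaces.
\newblock {\em Trans. Amer. Math. Soc.}, 353(6):2391--2426, 2001.

\bibitem{bcn}
D.~L.~B. Brantner, R.~Campos, and J.~Nuiten.
\newblock {PD} operads and explicit partition {L}ie algebras.
\newblock {\em Mem. Amer. Math. Soc.}, 315(1597), 2025.

\bibitem{ching}
M.~Ching.
\newblock Bar constructions for topological operads and the {G}oodwillie derivatives of the identity.
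\newblock {\em Geom. Topol.}, 9:833--933, 2005.

\bibitem{chingbar}
M.~Ching.
\newblock Bar-cobar duality for operads in stable homotopy theory.
\newblock {\em J. Topol.}, 5(1):39--80, 2012.

\bibitem{cm}
D.~Clausen and A.~Mathew.
\newblock A short proof of telescopic {T}ate vanishing.
\newblock {\em Proc. Amer. Math. Soc.}, 145(12):5413--5417, 2017.

\bibitem{ehmm}
R.~Eldred, G.~Heuts, A.~Mathew, and L.~Meier.
\newblock Monadicity of the {B}ousfield--{K}uhn functor.
\newblock {\em Proc. Amer. Math. Soc.}, 147(4):1789--1796, 2019.

\bibitem{farjoun}
E.~Dror Farjoun.
\newblock {\em Cellular spaces, null spaces and homotopy localization}.
\newblock Lecture Notes in Math. 1622, Springer, 1996.

\bibitem{goodwillie}
T.~G. Goodwillie.
\newblock Calculus {III}: {T}aylor series.
\newblock {\em Geom. Topol.}, 7:645--711, 2003.

\bibitem{heuts}
G.~Heuts.
\newblock Lie algebras and $v_n$-periodic spaces.
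\newblock {\em Ann. of Math. (2)}, 193(1):223--301, 2021. arXiv:1803.06325.

\bibitem{heutskoszul}
G.~Heuts.
\newblock Koszul duality and a conjecture of {F}rancis--{G}aitsgory.
\newblock arXiv:2408.06173.

\bibitem{hs}
M.~J. Hopkins and J.~H. Smith.
\newblock Nilpotence and stable homotopy theory {II}.
\newblock {\em Ann. of Math. (2)}, 148(1):1--49, 1998.

\bibitem{kuhn89}
N.~J. Kuhn.
\newblock Morava {$K$}-theories and infinite loop spaces.
\newblock In {\em Algebraic topology}, Lecture Notes in Math. 1370, pages 243--257. Springer, 1989.

\bibitem{kuhntate}
N.~J. Kuhn.
\newblock Tate cohomology and periodic localization of polynomial functors.
\newblock {\em Invent. Math.}, 157(2):345--370, 2004.

\bibitem{kuhnaq}
N.~J. Kuhn.
\newblock Localization of {A}ndr\'e--{Q}uillen--{G}oodwillie towers, and the periodic homology of infinite loopspaces.
\newblock {\em Adv. Math.}, 201(2):318--378, 2006.

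\bibitem{kuhnguide}
N.~J. Kuhn.
\newblock A guide to telescopic functors.
\newblock {\em Homology Homotopy Appl.}, 10(3):291--319, 2008.

\bibitem{htt}
J.~Lurie.
\newblock {\em Higher topos theory}.
\newblock Princeton University Press, 2009.

\bibitem{ha}
J.~Lurie.
\newblock {\em Higher algebra}.
\newblock Version of September 2017.

\bibitem{thursday}
J.~Lurie, M.~J. Hopkins, et~al.
\newblock Unstable chromatic homotopy theory.
\newblock Notes from the Harvard Thursday seminar, 2017--2018.

\bibitem{malin}
C.~Malin.
\newblock Unstable $1$-semiadditivity as classifying {G}oodwillie towers.
\newblock arXiv:2506.11245.

\bibitem{mccarthy}
R.~McCarthy.
\newblock Dual calculus for functors to spectra.
\newblock {\em Contemp. Math.}, 271:183--215, 2001.

\bibitem{quillen}
D.~Quillen.
\newblock Rational homotopy theory.
\newblock {\em Ann. of Math. (2)}, 90:205--295, 1969.

\end{thebibliography}

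\end{document}
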